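\documentclass{amsart}
\usepackage{amssymb, a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[CMC surfaces in almost-Fuchsian manifolds]
{A critical mean curvature for almost-Fuchsian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A conjecture attributed to Thurston asserts that every almost-Fuchsian
manifold is foliated by closed surfaces of constant mean curvature
$H\in(-1,1)$. It has been verified near the Fuchsian locus. In this paper
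we study these surfaces uniformly over all almost-Fuchsian manifolds of
all genera. We show that the conjectured leaves exist, are unique and
foliate for $|H|\leq h_0$, with a universal $h_0>0$. We then determine
exactly when a uniform height estimate holds. Let $H_*=0.6522\ldots$ be
the constant given by Euler's figure-eight elastica. For $|H|<H_*$ the
minimizing surfaces of mean curvature $H$ lie within a distance of the
minimal surface which depends only on $H$. For $|H|\geq H_*$ no such
bound exists, in any genus. The full conjecture is not proved here.
\end{abstract}
\maketitle

\section*{Introduction}
Surfaces of constant mean curvature (CMC) $|H|<1$ in hyperbolic $3$-space
$\Hy$ can be produced from holomorphic data by the loop group method of
J.~F.~Dorfmeister, J.~Inoguchi and S.-P.~Kobayashi \cite{DIK}. Among the
motivations given in \cite{DIK} is a global question, investigated by
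D.~Chopp and J.~Velling \cite{CV}: when do the CMC discs with a common
ideal boundary foliate $\Hy$?

The best known form of this question is equivariant. A complete hyperbolic
$3$-manifold $M\cong\Sigma\times\mathbb R$ is \textit{almost-Fuchsian} if
the closed surface $\Sigma$ is minimal with principal curvatures
$\pm\lambda$, where $0\leq\lambda<1$. These manifolds go back to
K.~Uhlenbeck \cite{U}. According to a conjecture attributed to
W.~Thurston, each of them is foliated by closed CMC surfaces whose mean
curvature increases from $-1$ to $1$. R.~Mazzeo and F.~Pacard \cite{MP}
constructed such a foliation in the ends. D.~Choudhury, F.~Mazzoli and
A.~Seppi \cite{CMS} proved the conjecture in a neighborhood of the
Fuchsian locus. Z.~Huang, L.~Lin and Z.~Zhang \cite{HLZ} proved it by a
curvature flow when the second fundamental form of $\Sigma$ is small in
$C^1$. A height estimate, that is, a bound for the distance from $\Sigma$,
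is an essential step in their proof.

The usual barriers for such estimates are the surfaces equidistant from
$\Sigma$. Their mean curvature contains the factor $1-\lambda^2$, so they
give no uniform information when $\max\lambda$ approaches $1$. In this
article we ask what remains true uniformly in that limit. Let $m_*$ be the
solution of $2\mathbf E(m)=\mathbf K(m)$, where $\mathbf K$ and
$\mathbf E$ are the complete elliptic integrals, and put
$$
H_*=2m_*-1=0.6522\ldots.
$$
We shall prove the following statements.
\begin{enumerate}
\item There is a universal $h_0>0$ such that, in every almost-Fuchsian
manifold, the CMC surfaces with $|H|\leq h_0$ which separate the two ends
exist, are unique, and foliate a neighborhood of $\Sigma$ of definite
width (Theorem \ref{thm:band}).
\item If $|H|<H_*$, then the minimizing surfaces of mean curvature $H$ lie
within a distance of $\Sigma$ which depends on $H$ only (Theorem
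\ref{thm:height} and Corollary \ref{cor:closed}).
\item If $H_*\leq|H|<1$, then in each genus there are almost-Fuchsian
manifolds in which every surface of mean curvature $H$ separating the ends
goes arbitrarily far from $\Sigma$ (Theorem \ref{thm:sharp}).
\end{enumerate}
The first two statements need no group action. They hold for all complete
minimal discs with $\lambda\leq1$, and so they also apply in the setting
of \cite{CV}.

We should say plainly that Thurston's conjecture is neither proved nor
disproved here, and that $h_0$ comes from a compactness argument and is
not explicit. For a single manifold, (1) follows at once from the implicit
function theorem and the equidistant barriers. Its content is the
independence of $h_0$ from the manifold. Statements (2) and (3) settle the
problem of uniform height estimates for minimizing surfaces, and hence for
the leaves of the conjectured foliations. In particular, no proof of the
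conjecture can rest on height estimates which are uniform in $M$ for each
$H\in(-1,1)$.

The main point in the proof of (2) is that a minimal disc with
$\lambda\leq 1$, seen from far away, looks like a single $C^1$ arc. This
reduces the problem to surfaces spanning a doubled circle, and those are
governed by the CMC surfaces invariant under a parabolic group. The latter
surfaces are classical \cite{dCD}, \cite{Lo}. The basic geometry of
surfaces with small principal curvatures is due to Uhlenbeck \cite{U} and
C.~Epstein \cite{Ep}. The borderline case $\max\lambda=1$, and the role of
horocycles in it, were studied in \cite{FV}, \cite{HL}, \cite{NSS}. The
convexity argument which we use for curves is close in spirit to the work
of M.~Chuaqui and J.~Gevirtz \cite{CG} on Ahlfors' Schwarzian derivative.

The plan of the paper is the following. Sections \ref{sc:discs} and
\ref{sc:barriers} collect what we need on minimal discs, barriers and
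minimizers. In section \ref{sc:parabolic} we describe the parabolic
surfaces and the constant $H_*$. Statement (1) is proved in section
\ref{sc:small}, and statement (2) in sections
\ref{sc:collapse}--\ref{sc:height}. The final section contains the
examples which give (3). The appendix recalls how the Gauss equation is
solved.

\section{Minimal discs of small curvature}\label{sc:discs}
\subsection{}
We regard $\Hy$ as the hyperboloid $\langle p,p\rangle=-1$, $p_0>0$, in
Minkowski space $\mathbb E^{1,3}$, and write $d$ for its distance. We also
use the upper half-space model with coordinates $(x,y,z)$, $z>0$. For
$A\subset\Hy$, the set of accumulation points of $A$ on the ideal sphere
$\mathbb S^2$ is denoted by $\partial_\infty A$.

The principal curvatures of a surface with unit normal $\nu$ are the
eigenvalues of $\nabla\nu$, and the mean curvature is their average. The
boundary of a domain always carries the outward normal, so that balls have
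mean curvature greater than $1$. An \textit{$H$-domain} is an open set
with smooth boundary of constant mean curvature $H$.

\begin{lemma}\label{lem:curve}
Let $S$ be a complete connected surface immersed in $\Hy$ with principal
curvatures in $[-1,1]$ and intrinsic distance $d_S$.
\begin{enumerate}
\item If $\sigma$ is a unit speed geodesic of $S$ and $v$ is a future
causal vector, then $-\langle\sigma,v\rangle$ is a convex function.
\item For $p,q\in S$ we have $\cosh d(p,q)\geq 1+\frac12 d_S(p,q)^2$.
\end{enumerate}
\end{lemma}
{\bf Proof}.
We have $\sigma''=\sigma+k\nu$ with $|k|\leq1$. Hence $\sigma''$ is future
causal, which gives (1). It also follows that $\sigma'(s)-\sigma'(t)$ is
causal, that is, $\langle\sigma'(s),\sigma'(t)\rangle\geq1$. If $\sigma$
joins $p$ to $q$ and has length $\ell$, then
$$
2\cosh d(p,q)-2=\langle p-q,p-q\rangle
=\int_0^\ell\!\!\int_0^\ell\langle\sigma'(s),\sigma'(t)\rangle\,
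\mathrm ds\,\mathrm dt\geq\ell^2. \quad\Box
$$

\subsection{}
Let $\mathcal A$ be the class of complete, simply connected, immersed
minimal surfaces $\Sigma$ in $\Hy$, with a chosen unit normal, whose
principal curvatures $\pm\lambda$ satisfy $0\leq\lambda\leq1$. We recall
some facts from \cite{Ep}, \cite{U}. Let $\mathrm I$ be the induced metric
and $B=\nabla\nu$. The normal exponential map
$\Sigma\times\mathbb R\to\Hy$ pulls the metric back to
\begin{equation}\label{eq:metric}
\mathrm dr^2+\mathrm I\bigl((\cosh r+\sinh r\,B)\,\cdot\,,
(\cosh r+\sinh r\,B)\,\cdot\,\bigr).
\end{equation}
This dominates $\mathrm dr^2+e^{-2|r|}\mathrm I$ and is therefore
complete. Hence the map is a diffeomorphism, $\Sigma$ is properly
embedded, and $r$ is the signed distance from $\Sigma$. The level surface
$\{r=t\}$ has principal curvatures and mean curvature
$$
k_\pm=\frac{\tanh t\pm\lambda}{1\pm\lambda\tanh t}\in[-1,1],\qquad
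H_t=\frac{(1-\lambda^2)\tanh t}{1-\lambda^2\tanh^2t}.
$$
In particular, for $t>0$,
\begin{equation}\label{eq:weingarten}
H_t\geq0,\qquad 1+k_+k_-=2\coth(2t)\,H_t.
\end{equation}
On any minimal surface in $\Hy$ the Gauss-Codazzi equations give
\begin{equation}\label{eq:GC}
K=-1-\lambda^2,\qquad
\Delta\log\lambda=-2(1+\lambda^2)\quad\mbox{where }\lambda>0.
\end{equation}
Every $\Sigma\in\mathcal A$ is locally a minimal graph over a disc of
universal size. By elliptic estimates, all covariant derivatives of $B$
have universal bounds. Consequently, a sequence in $\mathcal A$ passing
through a fixed point has a subsequence which converges smoothly on
compact sets to a member of $\mathcal A$. The normal exponential maps and
the functions $r$ then converge as well.

\subsection{}
If $M=\Hy/\Gamma$ is almost-Fuchsian, its minimal surface lifts to a
member of $\mathcal A$, and $r$ descends to a proper function on $M$. A
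subset $D$ of $\Hy$ or of $M$ will be called \textit{adapted} if
$$
\{r<-T\}\subset D\subset\{r<T\}
$$
for some $T$. For instance, every surface in $M$ isotopic to the minimal
surface bounds an adapted domain.

\section{Barriers and minimizers}\label{sc:barriers}
\subsection{}
The following notion is a variant of one used by B.~White \cite{Wh}.
\begin{definition}{\rm
A closed set $C\subset\Hy$ has \textit{mean curvature at most $a$ at
$p\in C$} if the following holds. Whenever $F$ is smooth near $p$,
$\mathrm dF_p\neq0$, and $F|_C$ has a local maximum at $p$, the boundary
of $\{F<F(p)\}$ has mean curvature at most $a$ at $p$.}
\end{definition}
The closure of an $H$-domain has mean curvature at most $H$ at each of its
points. Its complement has mean curvature at most $-H$.

\begin{lemma}\label{lem:limit}
Let $C_n$ be closed sets with mean curvature at most $a_n$ everywhere, and
let $a_n\to a$. Let $C$ be a closed set which contains all accumulation
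points of sequences $q_n\in C_n$. If $p_n\in C_n$ converges to $p$, then
$C$ has mean curvature at most $a$ at $p$.
\end{lemma}
{\bf Proof}.
Let $F$ be as in the definition. After subtracting $d(\cdot,p)^4$, the
point $p$ is the only maximum of $F$ on $C\cap\bar B$, where $B$ is a
small ball about $p$. The maximum points of $F$ on $C_n\cap\bar B$ then
converge to $p$. Apply the hypothesis at these points and pass to the
limit. $\Box$

\subsection{}
For a set $E$ of locally finite perimeter and a bounded open set $B$ put
$$
J(E;B)=\Per(E;B)-2H\Vol(E\cap B).
$$
We call $E$ an \textit{$H$-minimizer} if $J(E;B)\leq J(F;B)$ whenever
$E\triangle F$ is relatively compact in $B$. This is the variational
setting for the asymptotic Plateau problem, see \cite{To}. The complement
of an $H$-minimizer is a $(-H)$-minimizer. We use the following standard
facts for $|H|\leq1$; see \cite[Part III]{Ma}, and \cite{Mo} for the
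Riemannian setting.
\begin{enumerate}
\item[(a)] After a change on a null set, an $H$-minimizer is an
$H$-domain. We always make this change.
\item[(b)] If $p\in\bar E$, the volume of $E$ in the unit ball about $p$
has a universal positive lower bound.
\item[(c)] If $H_n\to H$, any sequence of $H_n$-minimizers has a
subsequence which converges in $L^1_{\rm loc}$ to an $H$-minimizer.
\end{enumerate}

\begin{lemma}\label{lem:hull}
Let $h=\tanh q$ with $q\geq0$.
\begin{enumerate}
\item Let $E$ be an $H$-minimizer with $|H|\leq h$, and $P$ a closed
half-space with $\partial_\infty E\subset\partial_\infty P$. Then $E$ lies
within distance $q$ of $P$.
\item Let $E_n\to E$ be as in {\rm(c)}, with $|H_n|\leq h$. If a closed
set $\Lambda\subset\mathbb S^2$ contains all accumulation points of
sequences $\xi_n\in\partial_\infty E_n$, then
$\partial_\infty E\subset\Lambda$.
\end{enumerate}
\end{lemma}
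{\bf Proof}.
In the upper half-space, let $P$ be the exterior of the unit hemisphere.
For $q'>q$ the set $U=\{d(\cdot,P)>q'\}$ is a solid spherical cap over the
unit disc. The closures of the dilates $sU$, $0<s<1$, avoid
$\partial_\infty E$, and they avoid $\bar E$ for small $s$. The complement
of $sU$ has mean curvature $\tanh q'>H$, so there can be no first contact
with $\bar E$. Thus $E\cap U=\emptyset$, which proves (1).

If $\xi\notin\Lambda$, a fixed round disc about $\xi$ avoids
$\partial_\infty E_n$ for large $n$. By (1), a fixed cap over this disc
avoids $E_n$, and hence $E$. This proves (2). $\Box$

\section{CMC surfaces of parabolic type}\label{sc:parabolic}
\subsection{}
Let $-1<H<1$ and $c>0$. Define $\theta_H\in(0,\pi)$ by $\cos\theta_H=-H$,
and consider the curve
\begin{equation}\label{eq:profile}
x(\theta)=\frac c2\int_0^\theta
\frac{\cos\vartheta\,\mathrm d\vartheta}{\sqrt{H+\cos\vartheta}},
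\qquad z(\theta)=c\sqrt{H+\cos\theta},\qquad|\theta|<\theta_H.
\end{equation}
Its Euclidean unit normal is $(\sin\theta,\cos\theta)$, and its Euclidean
curvature is $2z/c^2$. Translating it along the $y$-axis gives a surface.
A Euclidean principal curvature $k$ of this surface corresponds to the
hyperbolic principal curvature $zk-\cos\theta$. So the hyperbolic
principal curvatures are
\begin{equation}\label{eq:tubecurv}
-\cos\theta\quad\mbox{and}\quad 2H+\cos\theta,
\end{equation}
and the mean curvature is $H$.

The curve ends at the points $(\pm c\,w(H),0)$. With $m=(1+H)/2$, the
substitution $\sin(\vartheta/2)=\sqrt m\sin\varphi$ yields
\begin{equation}\label{eq:width}
w(H)=\frac1{\sqrt2}\int_0^{\pi/2}
\frac{1-2m\sin^2\varphi}{\sqrt{1-m\sin^2\varphi}}\,\mathrm d\varphi
=\frac{2\mathbf E(m)-\mathbf K(m)}{\sqrt2}.
\end{equation}
Since $\mathbf E'<0<\mathbf K'$, we have $w'<0$. Moreover $w$ is positive
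near $H=-1$ and tends to $-\infty$ as $H\to1$.

\begin{definition}{\rm
The \textit{critical mean curvature} $H_*$ is the unique zero of $w$.}
\end{definition}
Clearly $w(0)>0$, so $H_*>0$. For $H=H_*$ the curve \eqref{eq:profile} is
one loop of the figure-eight elastica. The corresponding parameter is
$m_*\approx0.82611$, see \cite{Mi}.

\begin{lemma}\label{lem:star}
If $-1<H<H_*$, every ray from the origin in the half-plane $z>0$ meets the
curve \eqref{eq:profile} exactly once, and transversally.
\end{lemma}
{\bf Proof}.
It is enough to show that $x\sin\theta+z\cos\theta>0$. This is clear at
$\theta=0$. On $(0,\theta_H)$ the function $x+z\cot\theta$ has derivative
$-z/\sin^2\theta<0$, and it tends to $c\,w(H)>0$ at $\theta_H$. Hence it
is positive. $\Box$

For $-1<H<H_*$ let $T^H_c$ be the open region below the surface, which we
call a \textit{tube}. It is an $H$-domain over the strip $|x|<c\,w(H)$, of
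Euclidean height $c\sqrt{1+H}$. By Lemma \ref{lem:star}, the surfaces
$\partial T^H_c$, $c>0$, foliate $\Hy$. Their outward unit normals form a
smooth vector field $Z$ with
\begin{equation}\label{eq:Z}
|Z|=1,\qquad\dv Z=2H.
\end{equation}
By \eqref{eq:tubecurv}, the \textit{parabolic catenoid}
$\mathcal P=\partial T^0_1$ belongs to $\mathcal A$. It has $\lambda=1$
along the horocycle $\{x=0,\ z=1\}$.

\begin{remark}{\rm
In \cite{DIK}, surfaces of revolution come from constant potentials whose
eigenvalues at the Sym point are $\pm1/2$. Parabolic invariance
corresponds to a constant potential which is nilpotent there. We shall
only need the explicit formula \eqref{eq:profile}.}
\end{remark}

\subsection{}
Below the critical mean curvature, a circle is too thin to carry a
minimizer.
\begin{proposition}\label{prop:circle}
Let $|H|<H_*$. If $E$ is an $H$-minimizer and $\partial_\infty E$ is
contained in a round circle, then $E$ is empty.
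\end{proposition}
{\bf Proof}.
Let the circle be $\{x=0\}\cup\{\infty\}$. By Lemma \ref{lem:hull}, $E$
lies in a wedge $W=\{|x|\leq az\}$.

Call a set $F$ \textit{inner minimizing} if $J$ cannot be decreased by
removing a bounded part of $F$. The union of two such sets $F_1,F_2$ is
again inner minimizing. Indeed, let $A=(F_1\cup F_2)\setminus G$ with $G$
bounded. On a large ball we have
$$
J(A\cup F_1)+J(A\cap F_1)\leq J(A)+J(F_1),\qquad
J(F_1)\leq J(A\cap F_1).
$$
Hence $J(A\cup F_1)\leq J(A)$. In the same way
$J(F_1\cup F_2)=J(A\cup F_1\cup F_2)\leq J(A\cup F_1)$.

Let $F\subset W$ be inner minimizing, with reduced boundary $\partial^*F$.
Consider the nonnegative measure
$$
\mu_F(B)=\int_{\partial^*F\cap B}\bigl(1-\langle Z,\nu\rangle\bigr).
$$
For $c>0$ and large $L$ take the bounded Lipschitz domain
$$
B=B_{c,L}=\{|x|<(a+1)z,\ |y|<L,\ z<L\}\setminus\overline{T^H_c}.
$$
Let $\chi$ be the trace from inside of the characteristic function
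$\chi_F$ on $\partial B$. Comparing $F$ with $F\setminus B$ gives
$J(F;B)\leq\int_{\partial B}\chi$. By \eqref{eq:Z} and the divergence
theorem, this reads
$$
\mu_F(B)\leq\int_{\partial B}\chi\,\bigl(1+\langle Z,\nu_B\rangle\bigr).
$$
The integrand vanishes on $\partial T^H_c$, where $\nu_B=-Z$, and on the
faces $|x|=(a+1)z$, where $\chi=0$. The face $z=L$ has area $4(a+1)$. The
faces $y=\pm L$ have area $O(\log L)$, because $z$ is bounded below on $B$
independently of $L$. Therefore
\begin{equation}\label{eq:log}
\mu_F(B_{c,L})\leq C\log L,
\end{equation}
with $C$ independent of $F$ and $L$.

Let $U$ be the union of the translates of $E$ by rational distances along
the $y$-axis. It is an increasing union of inner minimizing subsets of
$W$. These have locally bounded perimeter, as one sees by removing balls.
So $U$ has locally finite perimeter, and \eqref{eq:log} holds for $U$ by
lower semicontinuity. Now $\chi_U$ is invariant under rational
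translations in $y$, and hence, as an element of $L^1_{\rm loc}$, under
all of them. If $\mu_U$ were not zero, then $\mu_U(B_{c,L})$ would grow at
least linearly in $L$ for some $c$. Thus $\mu_U=0$.

This means that the distributional gradient of $\chi_U$ is parallel to
$Z$. So $\chi_U$ is almost everywhere a function of the leaf parameter
$c$. Since $w(H)>0$, every leaf has an open part outside $W$. It follows
that $\chi_U=0$. $\Box$

\section{CMC surfaces with small mean curvature}\label{sc:small}
\subsection{}
The Jacobi operator of $\Sigma\in\mathcal A$ is
$L=\Delta-2(1-\lambda^2)$. Its potential may vanish, but \eqref{eq:GC}
makes up for this. Below, $C^{k,\alpha}$ denotes the space of functions
with bounded H\"older norm on all of $\Sigma$, for a fixed
$\alpha\in(0,1)$.

\begin{lemma}\label{lem:jacobi}
The operator $L:C^{2,\alpha}\to C^{0,\alpha}$ is an isomorphism, and the
norm of its inverse has a universal bound. The solution of $L\phi=-2$
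satisfies $\phi\geq1$.
\end{lemma}
{\bf Proof}.
Choose a smooth function $\beta$ on $[0,1]$ with $\beta(s)=\frac12\log s$
for $s\geq1/4$. Then $|\Delta\beta(\lambda^2)|\leq C_1$ with $C_1$
universal, and $\Delta\beta(\lambda^2)\leq-2$ where $\lambda\geq1/2$, by
\eqref{eq:GC}. Put $v=C_2+\beta(\lambda^2)$, with a universal $C_2$ so
large that $v\geq C_1+2$. Since $2(1-\lambda^2)\geq1$ where
$\lambda\leq1/2$, we obtain $Lv\leq-2$ on all of $\Sigma$.

Next let $\psi$ be bounded with $L\psi\geq0$. We claim that $\psi\leq0$.
Otherwise $s=\sup(\psi/v)>0$, the function $\psi-sv$ has supremum $0$, and
$L(\psi-sv)\geq2s$. This contradicts the Omori-Yau maximum principle,
which applies because $\Sigma$ is complete and $K\geq-2$.

Hence $L$ is injective. To solve $L\psi=f$, solve the Dirichlet problem
with zero boundary values on an exhaustion of $\Sigma$. The solutions
satisfy $|\psi|\leq\frac12v\sup|f|$, and Schauder estimates give a limit
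with the required bound. Finally $L(1-\phi)=2\lambda^2\geq0$, so
$\phi\geq1$. $\Box$

\subsection{}
The next proposition takes the place of the equidistant barriers.
\begin{proposition}\label{prop:near}
For every $\varepsilon>0$ there is $h>0$ with the following property. If
$\Sigma\in\mathcal A$, $H\leq h$, and $D$ is an $H$-domain on which $r$ is
bounded above, then $r\leq\varepsilon$ on $D$.
\end{proposition}
{\bf Proof}.
Suppose not. Then there are $\Sigma_n\in\mathcal A$ and $H_n$-domains
$D_n$ with $H_n\leq1/n$ and $R_n=\sup_{D_n}r>\varepsilon$. Choose a point
of the level surface $\{r=R_n\}$ within distance $1/n$ of $D_n$. By an
isometry we arrange that this point is $o=(0,0,1)$ and that
$\nabla r=\partial_x$ there.

The level surface has principal curvatures in $[-1,1]$, so Lemma
\ref{lem:curve} (2) applies to it. Hence, in a fixed neighborhood of $o$,
the set $\{r\leq R_n\}$ has the form $\{x\leq f_n(y,z)\}$. Here $f_n$ and
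$\nabla f_n$ vanish at $(0,1)$, and $\nabla^2f_n$ is uniformly bounded.
Along a subsequence, $f_n\to f$ in $C^1$ with $f\in C^{1,1}$, and the
second derivatives converge weakly-$*$. The mean curvature of the boundary
of $\{x<f\}$ is
$$
\mathcal Mf=-\frac{z^3}2\dv\frac{\nabla f}{z^2\sqrt{1+|\nabla f|^2}},
$$
with Euclidean operators in $(y,z)$. By \eqref{eq:weingarten} we have
$\mathcal Mf\geq0$ almost everywhere. We may also assume that the closed
sets $\bar D_n$ converge to a closed set $C$. Then $o\in C$, and
$C\subset\{x\leq f\}$ near $o$. By Lemma \ref{lem:limit}, $C$ has mean
curvature at most $0$.

Let $\mathbb D$ be a small disc about $(0,1)$. For small $\eta\geq0$ there
is a solution $f^\eta\in W^{2,p}(\mathbb D)$, $p>2$, of
$$
\mathcal Mf^\eta=\eta,\qquad f^\eta=f\ \mbox{ on }\partial\mathbb D.
$$
It is small in $C^1$, smooth in the interior and continuous in $\eta$.
This follows from the inverse function theorem: after scaling $\mathbb D$
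to the unit disc, the data are small in $W^{2,p}$ and the linearized
operator is close to $-\frac12\Delta$.

Let $\eta>0$, and consider the part of $C$ near $o$ which lies over
$\bar{\mathbb D}$. There $x-f^\eta$ cannot have a positive maximum. Such a
maximum would lie over the interior of $\mathbb D$, while the level sets
of $x-f^\eta$ have mean curvature $\eta>0$. So $f^\eta(0,1)\geq0$, and
therefore $f^0(0,1)\geq0=f(0,1)$. On the other hand, $f-f^0$ vanishes on
$\partial\mathbb D$ and is a weak supersolution of a uniformly elliptic
equation $\dv(A\nabla\,\cdot\,)=0$. The weak and strong maximum principles
\cite[Theorems 8.1 and 8.19]{GT} give $f=f^0$. Thus the graph of $f$ over
$\mathbb D$ is a smooth minimal surface.

The product of the principal curvatures of a graph is an affine function
of $\nabla^2f$ and $\det\nabla^2f$, with coefficients continuous in
$(z,\nabla f)$. Since $\det\nabla^2f_n$ is a divergence, it converges
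weakly-$*$ to $\det\nabla^2f$. The numbers $\coth2R_n$ are bounded, so we
can pass to the limit in the identity \eqref{eq:weingarten}. We find that
the minimal graph has $\lambda\equiv1$. This contradicts \eqref{eq:GC}.
$\Box$

\subsection{}
We can now construct the foliation.
\begin{theorem}\label{thm:band}
There are universal constants $h_0,C>0$ such that every
$\Sigma\in\mathcal A$ carries a smooth family of functions $f_H$,
$|H|\leq h_0$, with the following properties.
\begin{enumerate}
\item $f_0=0$ and $\frac12\leq\partial f_H/\partial H\leq C$.
\item The set $\{r<f_H\}$ is an $H$-domain, and it is the only adapted
$H$-domain.
\end{enumerate}
Thus the graphs of the $f_H$ are complete CMC discs with the same ideal
boundary as $\Sigma$. They form a monotone foliation of a region which
contains $\{|r|\leq h_0/2\}$. In every almost-Fuchsian manifold they
descend to closed surfaces, and the same uniqueness holds there.
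\end{theorem}
{\bf Proof}.
Let $\mathcal H(f)$ be the mean curvature of the graph $\{r=f\}$. By
\eqref{eq:metric}, $\mathcal H$ is a smooth map from the unit ball of
$C^{2,\alpha}$ to $C^{0,\alpha}$, with universal bounds on its
derivatives. We have $\mathcal H(0)=0$ and
$\mathrm d\mathcal H_0=-\frac12L$. By Lemma \ref{lem:jacobi} and the
inverse function theorem, there are a universal $h_1>0$ and a smooth
family of solutions of $\mathcal H(f_H)=H$, $|H|\leq h_1$, with
$\partial f_H/\partial H=\phi+O(H)$. After decreasing $h_1$ we obtain (1).

Let $\tau$ be the function which equals $H$ on the graph of $f_H$. It is
defined on $\{|r|\leq h_1/2\}$, and $|\nabla\tau|\geq1/C$. By Schauder
estimates its derivatives have universal bounds.

Apply Proposition \ref{prop:near} with $\varepsilon=h_1/4$, and put
$h_0=\min(h,h_1)$. Let $D$ be an adapted $H$-domain with $|H|\leq h_0$.
The proposition applies to $D$, and also to its exterior if the normal of
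$\Sigma$ is reversed. Hence $\partial D\subset\{|r|\leq h_1/4\}$. Let
$\tau_+$ and $\tau_-$ be the supremum and infimum of $\tau$ on
$\partial D$. Since $D$ is adapted, it lies below the leaf
$\{\tau=\tau_+\}$.

Take $p_n\in\partial D$ with $\tau(p_n)\to\tau_+$, and move $p_n$ to a
fixed point $o$ by isometries. Along a subsequence, the images of $\bar D$
converge to a closed set, and the functions $\tau$ converge smoothly near
$o$. The limit function has a local maximum at $o$ on the limit set, and
its level surface through $o$ has mean curvature $\tau_+$. Lemma
\ref{lem:limit} gives $\tau_+\leq H$. The same argument for the complement
gives $\tau_-\geq H$. So $\partial D$ lies in the leaf $\{\tau=H\}$, which
proves (2).

By uniqueness, $f_H$ is invariant under all isometries which preserve
$\Sigma$ and its normal. This gives the last assertion. $\Box$

\section{Collapsing sequences of minimal discs}\label{sc:collapse}
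\subsection{}
Put $o=(1,0,0,0)\in\mathbb E^{1,3}$ and $\varrho(p)=\cosh d(o,p)=p_0$. The
map $\kappa(p)=(p_1,p_2,p_3)/p_0$ identifies $\Hy$ with the Klein ball
centered at $o$, and sends future null vectors to $\mathbb S^2$. A unit
speed curve $\sigma$ has Euclidean speed at most $1/\varrho(\sigma)$ in
this model. In this section, limits of points are taken in the closed
ball.

Let $\sigma$ be a unit speed geodesic of $\Sigma\in\mathcal A$, and put
$m=\varrho(\sigma(0))$. Since
$\cosh d(p,q)\leq2\varrho(p)\varrho(q)$, Lemma \ref{lem:curve} gives
\begin{equation}\label{eq:growth}
\varrho(\sigma(t))\geq\frac{t^2}{4m}.
\end{equation}
By integration we obtain
\begin{equation}\label{eq:tail}
\mbox{Euclidean length of }\kappa\circ\sigma|_{\{t\geq T\}}
\ \leq\ \frac{4m}T\qquad(T>0).
\end{equation}
Both inequalities hold for any choice of the center $o$.

Since $K\leq-1$, geodesic triangles in $\Sigma$ are uniformly thin
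\cite[Chap.~III.H.1]{BH}. This means that there is a universal $\delta$
with the following property. Every triangle $x^1x^2x^3$ has
\textit{internal points} $c^{ij}=c^{ji}\in[x^i,x^j]$ such that
$[x^i,c^{ij}]$ and $[x^i,c^{ik}]$ have the same length, and corresponding
points of these two segments are at distance at most $\delta$.

\subsection{}
Now let $\Sigma_n\in\mathcal A$ satisfy $d(o,\Sigma_n)\to\infty$. Assume
that their closures converge in the Hausdorff sense to a compact set
$\Lambda$, which then lies in $\mathbb S^2$. Two sequences of points of
$\Sigma_n$ at bounded distance from each other have the same limits. We
pass to subsequences without further mention.

\begin{lemma}\label{lem:C1}
Let $\sigma_n$ be unit speed geodesic segments in $\Sigma_n$ with
$\sigma_n(0)\to\xi$. Assume that both endpoints converge to points
different from $\xi$. Put $m_n=\varrho(\sigma_n(0))$. Then there is $a>0$
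such that
$$
Y_n(s)=\sigma_n(m_ns)/m_n
$$
is defined on $(-2a,2a)$ and converges locally uniformly to a curve $Y$ of
nonzero future null vectors. The curve $\gamma=\kappa\circ Y$ is $C^1$,
and $\gamma'\neq0$.
\end{lemma}
{\bf Proof}.
Let $g_n$ be the zeroth coordinate of $Y_n$. It is convex by Lemma
\ref{lem:curve}, $g_n(0)=1$, and $g_n(s)\geq s^2/4$ by \eqref{eq:growth}.
By the assumption on the endpoints, there is $\varepsilon>0$ such that
$\int\mathrm ds/g_n\geq\varepsilon$ over each of the two halves of the
domain.

Suppose that $g_n(s_0)<1/2$ for some $|s_0|\leq2a$. By convexity, on the
opposite half we then have
$$
g_n(s)\geq\max\bigl(1+|s|/(4a),\ s^2/4\bigr).
$$
The integral of the reciprocal of the right side tends to $0$ with $a$.
Thus we can fix $a<\varepsilon/8$ so that $g_n\geq1/2$ for $|s|\leq2a$.
This range contributes less than $\varepsilon/2$ to each integral. Hence
both halves extend beyond $|s|=2a$, and each remaining part contributes at
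least $\varepsilon/2$. If $g_n(2a)=N\geq1$, then
$g_n\geq\max(N,s^2/4)$ for $s\geq2a$, and so
$\varepsilon/2\leq4/\sqrt N$. The same applies at $-2a$. Therefore $g_n$
is uniformly bounded on $[-2a,2a]$, and so is $Y_n$.

For future causal $v$ the functions $-\langle Y_n,v\rangle$ are convex and
bounded. Such vectors span $\mathbb E^{1,3}$. Hence $Y_n$ converges
locally uniformly to a curve $Y$ with $Y_0\geq1/2$, and $Y_n'\to Y'$
outside a countable set. The one-sided derivatives $Y'_\pm$ exist
everywhere and are the one-sided limits of $Y'$. As $m_n\to\infty$, we
obtain
$$
\langle Y,Y\rangle=0,\qquad\langle Y,Y'_\pm\rangle=0,\qquad
\langle Y'_\pm,Y'_\pm\rangle=1.
$$
By convexity the jump $Y'_+-Y'_-$ is causal. It is orthogonal to the null
vector $Y$, and so it is a multiple of $Y$. The kernel of
$\mathrm d\kappa$ at $Y$ is exactly $\mathbb RY$. It follows that
$\gamma'$ has no jumps and does not vanish. $\Box$

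\begin{lemma}\label{lem:tripod}
Let $x^i_n\in\Sigma_n$ converge to $\eta_i$, $i=1,2,3$, and let the
internal points of the triangles $x_n^1x_n^2x_n^3$ converge to $\xi$. Then
$\xi\in\{\eta_1,\eta_2,\eta_3\}$.
\end{lemma}
{\bf Proof}.
Otherwise Lemma \ref{lem:C1} applies to each of the three sides, based at
its internal point. The three scales $m_n$ have bounded ratios. The two
half-sides which end at $x^i_n$ stay within distance $\delta$ of each
other. So they give the same limit arc issuing from $\xi$, up to a linear
change of parameter. Let $u_i$ be its unit tangent vector at $\xi$. The
limit of each side is $C^1$, so $u_i+u_j=0$ for all $i\neq j$. This is
impossible for three unit vectors. $\Box$

\subsection{}
Call $\xi\in\Lambda$ \textit{regular} if some neighborhood of $\xi$ in
$\Lambda$ is contained in an embedded compact $C^1$ arc with nonvanishing
tangent.

\begin{proposition}\label{prop:arc}
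All but at most two points of $\Lambda$ are regular.
\end{proposition}
{\bf Proof}.
Let $\eta_i=\lim x^i_n$, $i=1,2,3$, be distinct points of $\Lambda$. We
show that one of them is regular. By Lemma \ref{lem:tripod} we may assume
that the internal points converge to $\xi=\eta_3$. Let $\sigma_n$ run from
$x^1_n$ to $x^2_n$, with $\sigma_n(0)$ its internal point. Take $m_n$,
$a$, $Y$ and $\gamma$ from Lemma \ref{lem:C1}. We decrease $a$ so that
$\gamma$ is injective on $[-a,a]$ and avoids $\eta_1$ and $\eta_2$ there.

Let $o'$ be the point at distance $\ell$ from $o$ on the ray towards
$\xi$, and let $|\cdot|'$ denote Euclidean distance in the Klein ball
centered at $o'$. We have $-\langle Y(0),o'\rangle=e^{-\ell}$, and
$|\xi-\gamma(\pm a)|'\to2$ as $\ell\to\infty$. Fix $\ell$ so that
$$
|\xi-\gamma(\pm a)|'>\frac32,\qquad\frac{4e^{\delta-\ell}}a<\frac12.
$$

Let $\eta=\lim x_n$ be any point of $\Lambda$. Let $\sigma_n(t_n)$ be the
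internal point of the triangle $x^1_nx^2_nx_n$ on the side $\sigma_n$.
Suppose first that $|t_n|\leq am_n$. Then these internal points converge
to a point of $\gamma([-a,a])$, and by Lemma \ref{lem:tripod} that point
is $\eta$.

Suppose next that $t_n>am_n$. Parametrize the side $[x^1_n,x_n]$ as
$\tilde\sigma_n$, so that $\tilde\sigma_n(t)$ is within distance $\delta$
of $\sigma_n(t)$ for $t\leq t_n$. Then $\tilde\sigma_n(am_n)\to\gamma(a)$,
and
$$
\limsup_{n\to\infty}\frac{\cosh d(o',\tilde\sigma_n(0))}{m_n}
\leq e^{\delta-\ell}.
$$
Apply \eqref{eq:tail} to $\tilde\sigma_n$, with center $o'$ and $T=am_n$.
This gives $|\eta-\gamma(a)|'<1/2$, and hence $|\eta-\xi|'>1$. The case
$t_n<-am_n$ is symmetric.

Thus every $\eta\in\Lambda$ with $|\eta-\xi|'\leq1$ lies on
$\gamma([-a,a])$. $\Box$

\section{CMC surfaces with $|H|<H_*$}\label{sc:height}
\subsection{}
We now combine Propositions \ref{prop:circle} and \ref{prop:arc}.
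\begin{theorem}\label{thm:height}
For every $h\in[0,H_*)$ there is $R(h)<\infty$ with the following
property. Let $\Sigma\in\mathcal A$ and $|H|\leq h$, and let $E$ be an
$H$-minimizer with $\partial_\infty E\subset\partial_\infty\{r<0\}$. Then
$r\leq R(h)$ on $E$. If moreover
$\partial_\infty(\Hy\setminus E)\subset\partial_\infty\{r>0\}$, then
$\partial E$ lies within distance $R(h)$ of $\Sigma$.
\end{theorem}
{\bf Proof}.
The second assertion follows by applying the first to $E$ and to its
complement. Suppose that the first fails. After applying isometries, we
have $\Sigma_n\in\mathcal A$ with signed distances $r_n$, and
$H_n$-minimizers $E_n$ as in the statement, such that $o\in E_n$ and
$r_n(o)\to\infty$. We may assume that $H_n\to H$, that $E_n$ converges to
an $H$-minimizer $E$, and that the closures of the $\Sigma_n$ converge to
$\Lambda\subset\mathbb S^2$. By the volume bound (b), $E$ is not empty.

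The segment from $o$ to any point of $\{r_n<0\}$ crosses $\Sigma_n$. So
all accumulation points of the sets $\partial_\infty\{r_n<0\}$ lie in
$\Lambda$, and Lemma \ref{lem:hull} gives
$\partial_\infty E\subset\Lambda$. By Proposition \ref{prop:circle},
$\partial_\infty E$ is not contained in a circle. In particular it has
more than two points. By Proposition \ref{prop:arc} it contains a regular
point $\xi$ of $\Lambda$.

Place $\xi$ at the origin of the upper half-space, and take $q_j\in E$
converging to it. Let $\Phi_j$ be the composition of a horizontal
translation and a dilation which sends $q_j$ to $(0,0,1)$. Along a
subsequence, $\Phi_j(E)$ converges to a nonempty $H$-minimizer $E'$, and
$\Phi_j(\Lambda)$ converges to a compact set $\Lambda'$. By Lemma
\ref{lem:hull} we have $\partial_\infty E'\subset\Lambda'$.

Two distinct finite points of $\Lambda'$ are limits of $\Phi_j(a_j)$ and
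$\Phi_j(b_j)$, where $a_j,b_j\in\Lambda$ tend to $\xi$. Since $\xi$ is
regular, the direction of the chord $a_jb_j$ tends to the tangent
direction of the arc at $\xi$. Hence $\Lambda'$ is contained in the union
of one line and $\{\infty\}$, which is a round circle. This contradicts
Proposition \ref{prop:circle}. $\Box$

\subsection{}
Let $M$ be almost-Fuchsian and $|H|<1$. On adapted sets $E\subset M$ of
finite perimeter consider
$$
\mathcal J(E)=\Per(E)-2H\int_M\bigl(\chi_E-\chi_{\{r<0\}}\bigr).
$$
Since $\max\lambda<1$, we have $H_t\to\pm1$ uniformly as $t\to\pm\infty$.
By the divergence theorem for $\nabla r$, cutting a set off at $r=\pm T$
does not increase $\mathcal J$ when $T$ is large. So $\mathcal J$ has a
minimizer, and every minimizer is an adapted $H$-domain. We call its
boundary a \textit{minimizing surface} of mean curvature $H$.

\begin{corollary}\label{cor:closed}
Let $|H|\leq h<H_*$. In every almost-Fuchsian manifold $M$, all minimizing
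surfaces of mean curvature $H$ lie within distance $R(h)$ of the minimal
surface. If $M$ has a monotone CMC foliation, this applies to its leaf of
mean curvature $H$.
\end{corollary}
{\bf Proof}.
Let $\pi:\Hy\to M$ be the covering, let $E$ minimize $\mathcal J$, and put
$\tilde E=\pi^{-1}(E)$. The set $\tilde E$ is adapted, so it satisfies the
conditions at infinity in Theorem \ref{thm:height}. It remains to show
that it is an $H$-minimizer.

Let $F\triangle\tilde E$ be relatively compact in a ball $B$. Let $n(p)$
be the number of points of $\pi^{-1}(p)\cap B$, and $N=\max n$. Put
$$
\omega(p)=\chi_E(p)+\frac1N\sum_{\tilde p\in\pi^{-1}(p)}
(\chi_F-\chi_{\tilde E})(\tilde p).
$$
Then $0\leq\omega\leq1$, and
$D\omega=(1-n/N)D\chi_E+N^{-1}\pi_*(D\chi_F|_B)$. With $\mathcal J$
extended to functions of bounded variation, the coarea formula gives
$$
\mathcal J(E)\leq\int_0^1\mathcal J(\{\omega>s\})\,\mathrm ds
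=\mathcal J(\omega)
\leq\mathcal J(E)+\frac1N\bigl(J(F;B)-J(\tilde E;B)\bigr).
$$
Hence $J(\tilde E;B)\leq J(F;B)$, as required.

If $M$ has a monotone CMC foliation, compare $\partial E$ with the highest
and the lowest leaf which it meets. As in the proof of Theorem
\ref{thm:band}, we find that $\partial E$ is the leaf of mean curvature
$H$. $\Box$

\section{Examples with $H\geq H_*$}\label{sc:examples}
\subsection{}
We first approximate the parabolic catenoid by closed surfaces of a fixed
genus.
\begin{proposition}\label{prop:approx}
For every $g\geq2$ there are almost-Fuchsian manifolds $M_n$ of genus $g$
whose lifted minimal surfaces, moved by suitable isometries, converge to
$\mathcal P$ together with their normals.
\end{proposition}
{\bf Proof}.
Take a square-tiled translation surface of genus $g$, scaled so that it
has a vertical closed regular geodesic of length $1$. This curve does not
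separate. Cut along it and insert a flat cylinder of length $n$. We obtain
a Riemann surface $X_n$ with a holomorphic quadratic differential $q_n$,
the square of the translation form. Every point outside the inserted
cylinder is within a fixed $|q_n|$-distance $d_0$ of a zero of $q_n$.

By Lemma \ref{lem:ray} there are $t_n>0$ and almost-Fuchsian manifolds
$M_n$ whose minimal surfaces have conformal structure $X_n$, second
fundamental form $\operatorname{Re}(t_nq_n)$ and $\max\lambda=1-1/n$. We
use the flat metric $t_n|q_n|=\lambda\,\mathrm I$. In it the cylinder has
length $n\sqrt{t_n}$ and circumference $\sqrt{t_n}$. Its universal cover
contains a flat disc of radius $n\sqrt{t_n}/2$. On this disc $\mathrm I$
dominates the flat metric and has curvature at most $-1$. By the
Ahlfors-Schwarz lemma the radius is at most $2$. Hence $t_n\to0$.

Let $p_n$ be a maximum point of $\lambda$. Since $\nabla B$ is bounded, we
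have $\lambda\geq1/2$ on a ball of fixed radius about $p_n$. So the flat
distance from $p_n$ to the zeros of $q_n$ has a positive lower bound. But
$d_0\sqrt{t_n}\to0$. Therefore $p_n$ lies in the inserted cylinder, at a
definite flat distance from both ends. In a flat coordinate $s+iy$
centered at $p_n$, on a disc of fixed radius, the fundamental forms are
$$
\mathrm I=e^{2v_n}(\mathrm ds^2+\mathrm dy^2),\qquad
\mathrm{II}=\mathrm ds^2-\mathrm dy^2.
$$
Here $\lambda=e^{-2v_n}\in[1/2,1]$, and the Gauss equation is
$(v_n)_{ss}+(v_n)_{yy}=2\cosh2v_n$. Moreover $v_n$ is periodic in $y$ with
period $\sqrt{t_n}\to0$. A subsequence therefore converges smoothly to a
function $v(s)$ with
$$
v''=2\cosh2v,\qquad v(0)=v'(0)=0.
$$
By \eqref{eq:profile} and \eqref{eq:tubecurv}, the fundamental forms of
$\mathcal P$ near $(0,0,1)$ have the same form, with a conformal factor
solving the same initial value problem. So a limit in $\mathcal A$ of the
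lifted surfaces, based at $p_n$, agrees with $\mathcal P$ on an open set
after an isometry. By analyticity it equals $\mathcal P$. $\Box$

\subsection{}
For $0\leq H<H_*$ put
$$
\rho(H)=\log\frac{w(0)\sqrt{1+H}}{w(H)},
$$
and put $\rho(H)=\infty$ for $H\geq H_*$. Since $w$ has a simple zero at
$H_*$, we have $\rho(H)=-\log(H_*-H)+O(1)$ as $H$ increases to $H_*$.

\begin{theorem}\label{thm:sharp}
Let $M_n$ be as in Proposition {\rm\ref{prop:approx}}, let $0<H<1$, and
let $D_n\subset M_n$ be arbitrary adapted $H$-domains. Then
$$
\liminf_{n\to\infty}\ \max_{\partial D_n}r\ \geq\ \rho(H).
$$
In particular, $\max_{\partial D_n}r\to\infty$ if $H\geq H_*$.
\end{theorem}
{\bf Proof}.
Let $t$ be the minimum of $r$ on $M_n\setminus D_n$. Then $\{r<t\}$
touches $\partial D_n$ from inside, so $H_t\geq H>0$ at some point. Hence
$t>0$.

Let $C_n\subset\Hy$ be the lift of $M_n\setminus D_n$, in the position of
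Proposition \ref{prop:approx}. Any subsequence has a further subsequence
along which $C_n$ converges to a closed, possibly empty, set $C$. Since
$C_n\subset\{r_n>0\}$, the set $C$ avoids $T^0_1$. Let $C^*$ be the
closure of the union of all translates of $C$ along the $y$-axis. It also
avoids $T^0_1$. By two applications of Lemma \ref{lem:limit}, $C^*$ has
mean curvature at most $-H$.

Take $0\leq H'<\min(H,H_*)$ and $c>0$ with $c\,w(H')<w(0)$. We claim that
$C^*$ avoids the closure of $T^{H'}_c$. The part of this closure outside
$T^0_1$ is compact modulo translations in $y$. So if the claim fails,
there is a least $c'\in(0,c]$ such that $\partial T^{H'}_{c'}$ meets
$C^*$. Then $C^*$ lies in the complement of $T^{H'}_{c'}$ and touches its
boundary. That complement has mean curvature $-H'>-H$, a contradiction.

It follows that the point $p=(0,0,c\sqrt{1+H'})$ lies in the lift of $D_n$
for large $n$. The catenoid $\mathcal P$ lies in $\{z\leq1\}$ and passes
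through $(0,0,1)$. Hence $r_n(p)\to\log(c\sqrt{1+H'})$ whenever this
number is positive. Finally let $c\to w(0)/w(H')$, and then
$H'\to\min(H,H_*)$. $\Box$

Reversing the normal changes the sign of $H$. Thus Corollary
\ref{cor:closed} and Theorem \ref{thm:sharp} give the following.
\begin{corollary}
Fix $g\geq2$ and $|H|<1$. The minimizing surfaces of mean curvature $H$ in
almost-Fuchsian manifolds of genus $g$ lie within a uniform distance of
the minimal surface if and only if $|H|<H_*$. In that case the bound does
not depend on $g$.
\end{corollary}

\begin{remark}{\rm
By Theorem \ref{thm:sharp}, any constant $h_0$ for which Theorem
\ref{thm:band} holds is smaller than $H_*$. We do not know whether the
foliation exists in every almost-Fuchsian manifold on the whole interval
$|H|<H_*$.}
\end{remark}

\appendix
\section{The Gauss equation along a ray}
The following lemma is contained in Uhlenbeck's work \cite{U}. We include
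the short proof.
\begin{lemma}\label{lem:ray}
Let $X$ be a closed Riemann surface of genus at least $2$, $q\neq0$ a
holomorphic quadratic differential on $X$, and $0<\lambda_0<1$. Then for
some $t>0$ there is an almost-Fuchsian manifold whose minimal surface has
conformal structure $X$, second fundamental form $\operatorname{Re}(tq)$
and $\max\lambda=\lambda_0$.
\end{lemma}
{\bf Proof}.
Write $\mathrm I=e^{2u}g_0$, where $g_0$ is the hyperbolic metric of $X$.
The Codazzi equation holds because $q$ is holomorphic. The Gauss equation
is
$$
\Delta_{g_0}u=e^{2u}(1+\lambda^2)-1,\qquad\lambda=t\,|q|_{g_0}e^{-2u}.
$$
It has the solution $u=0$ for $t=0$. As long as $\lambda\leq\lambda_0$,
the linearized operator $\Delta_{g_0}-2e^{2u}(1-\lambda^2)$ is invertible,
and the maximum principle gives $1/2\leq e^{2u}\leq1$. So the solution can
be continued in $t$ until $\max\lambda=\lambda_0$. This happens at a
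finite $t$, because $t\,|q|_{g_0}=\lambda e^{2u}\leq1$. Formula
\eqref{eq:metric} then defines the required complete hyperbolic metric on
$X\times\mathbb R$. $\Box$

\end{document}
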